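\documentclass[11pt, oneside]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\Hbb{\mathbb{H}}
\def\Wcal{\mathcal{W}}\def\Gcal{\mathcal{G}}\def\Tcal{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf A short proof of optimal posterior contraction\\ for covariate-driven Poisson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Giordano, Kirichenko and Rousseau proved that Gaussian wavelet priors recover the intensity of a Poisson process driven by ergodic Gaussian covariates at the optimal $L^1$-rate, from one realisation on a growing window. This article gives a short, self-contained proof of their theorem. Since the link function is monotone, each alternative can be compared with one close to the ground truth, and a single quadratic test rejects all of them. The covariates then enter only through a variance bound. No metric entropy, chaining or functional inequalities are used. The argument also gives contraction in $L^2$, for every smoothness $\beta>d/2$, with no growth conditions on the link and no restriction on the shape of the window.
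\end{abstract}

\tableofcontents

\section{Introduction}

Spatial point patterns, such as the positions of trees or wildfires, are often recorded together with covariates, and one wishes to learn how these govern the abundance of points. A common model takes the pattern, given a $d$-dimensional covariate field $Z$, to be a Poisson process on a window $\Wcal\subset\R^D$ with intensity
$$
	\lambda(x)=\rho(Z(x)),\qquad x\in\Wcal .
$$
Only one realisation is available. Information on the unknown function $\rho$ accumulates because $Z$ keeps returning to similar values as the window grows.

In the Bayesian approach, $\rho$ is given a prior, and one asks how fast the posterior concentrates around the true function $\rho_0$. The main result of Giordano, Kirichenko and Rousseau \cite[Theorem 3.12]{GKR} answers this for stationary Gaussian covariates and a Gaussian wavelet prior composed with a link function. If $\rho_0$ is $\beta$-smooth and the window has volume $n$, the posterior contracts in $L^1$ at the optimal rate $n^{-\beta/(2\beta+d)}$. Our purpose is to prove this theorem by elementary means.

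\subsection{Related literature}

Consistency of kernel estimators in this regime is due to Guan \cite{G08}. Posterior contraction for Poisson intensities without covariates was studied in \cite{BSvZ15,DRRS17}, among others, following the testing approach of \cite{GGvdV00}.

The proof in \cite{GKR} has two stages. The first gives contraction in a covariate-dependent $L^1$-distance. It combines local tests with metric entropy bounds, a small ball theorem and Borell's inequality, as in \cite{vdVvZ08}. The second passes to the ordinary $L^1$-distance. It develops log-Sobolev and concentration inequalities for spatial averages, extending \cite{DuG20}, and makes them uniform over the sieve by chaining and a gradient estimate. We know of no other proof of the theorem. Dolmeta and Giordano \cite{DG25,DG26} shorten the second stage and allow general links, but for different priors, which are rescaled so as to concentrate on a $C^1$-ball. They retain the first stage and the exponential concentration inequality. Dolera, Favaro and Giordano \cite{DFG26} avoid tests through Wasserstein methods, for repeated Poisson observations with the exponential link and no covariates.

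Several of our tools are borrowed. Replacing entropy conditions by tests built from wavelet coefficients is an idea of Gin\'e and Nickl \cite{GN11}. Comparing empirical and integrated norms through a Gram matrix is classical in series regression \cite{N97}, and Rosa \cite{R25} uses it for posterior contraction with independent designs. Our weighted norm resembles the regularised norms of kernel ridge regression \cite{CDV07}. The covariance bound we need is Gebelein's inequality \cite{G41}. Finally, our localisation step is modelled on the convexity argument of $M$-estimation, e.g.~\cite[Chapter 6]{BvdG11}, with monotonicity of the link in place of convexity of the loss.

\subsection{Our contributions}

We prove a stronger form of \cite[Theorem 3.12]{GKR}, stated as Theorem \ref{Theo:Main} below. Three observations keep the proof short.

\begin{itemize}
\item Write $\rho=\eta\circ w$ and $\rho_0=\eta\circ w_0$ with $\eta$ increasing. Moving $w$ towards $w_0$ along a segment decreases $|\rho-\rho_0|$ at every point and preserves the sign of $\rho-\rho_0$. Hence one test handles all distances from $w_0$, and the size of $\eta$ and $\eta'$ matters only on a compact interval (Lemma \ref{Lem:Test}).

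\item The analysis of this test requires the covariates to approximate one quadratic form on a linear space. A variance bound and Markov's inequality suffice for that (Lemma \ref{Lem:Cov}).

\item We work throughout with a single Hilbert norm. Both prior mass estimates then follow from a one-dimensional Gaussian integral (Lemma \ref{Lem:Prior}).
\end{itemize}

Apart from the Poisson likelihood formula, two standard wavelet estimates and the Hermite basis, everything is proved here. No result of \cite{GKR} is used.

Section \ref{Sec:Model} describes the model and the prior. Section \ref{Sec:Main} states the theorem and compares it with the original, and Section \ref{Sec:Summary} concludes. The complete proof is in Appendix \ref{Sec:Proof}.

\section{Covariate-driven Poisson processes and Bayesian inference}
\label{Sec:Model}

\subsection{Preliminaries and notation}

Function spaces are defined over $[0,1]^d$, with $\|\cdot\|_p$ the $L^p$-norm and $C^\beta$ the H\"older space of order $\beta$. The symbols $\lesssim$, $\gtrsim$ and $\simeq$ hide positive constants that do not depend on $n$, on the data, or on the number $M$ appearing below.

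Let $(\psi_{lk})$, $l\ge1$, be an orthonormal basis of $L^2$ made of boundary-corrected tensor product Daubechies wavelets of regularity greater than $\beta$. The scaling functions are included in the first level. Write $f_{lk}:=\int f\psi_{lk}$. We use that the $\psi_{lk}$ are continuous and that
\begin{equation}
\label{Eq:Wav}
	\sup_z\sum_k\psi_{lk}(z)^2\lesssim 2^{ld};
	\qquad
	|f_{lk}|\lesssim 2^{-l(\beta+d/2)}\|f\|_{C^\beta},\quad f\in C^\beta;
\end{equation}
see \cite[Section 4.3]{GN16}. Integrating the first bound shows that level $l$ contains $O(2^{ld})$ functions.

\subsection{The observation model}

Let $\Wcal_n\subset\R^D$ be a bounded measurable set of volume $n$, and let $Z=(Z(x),\ x\in\R^D)$ be a jointly measurable random field with values in $[0,1]^d$. The data $D^{(n)}$ consist of $Z$ restricted to $\Wcal_n$ and of points $X_1,\dots,X_{N_n}$ which, given $Z$, form a Poisson process on $\Wcal_n$ with intensity $\rho\circ Z$. Expectation under this model is denoted by $E^{(n)}_\rho$. For bounded measurable $f$, set
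$$
	\mu_n(f):=\frac1n\int_{\Wcal_n}f(Z(x))dx;
	\qquad
	N(f):=\sum_{j=1}^{N_n}f(Z(X_j)).
$$
Conditioning on the number of points gives the exponential formula
\begin{equation}
\label{Eq:Laplace}
	E^{(n)}_\rho\big[e^{N(f)}\big|Z\big]=\exp\big\{n\mu_n\big((e^f-1)\rho\big)\big\}.
\end{equation}
For continuous positive $\rho$, the likelihood is $L_n(\rho)\propto\exp\{N(\log\rho)-n\mu_n(\rho)\}$, cf.~\cite[Theorem 1.3]{K98}.

\subsection{Nonparametric Bayesian inference on $\rho$}

Given a link function $\eta:\R\to(0,\infty)$, write $\rho_w:=\eta\circ w$. The prior $\Pi$ is the law of $\rho_W$, where
\begin{equation}
\label{Eq:Prior}
	W:=\sum_{l=1}^{\ell_n}\sum_k2^{-l(\beta+d/2)}g_{lk}\psi_{lk},
	\qquad 2^{\ell_n}\gtrsim n^{1/(2\beta+d)},
\end{equation}
and the $g_{lk}$ are independent standard normal variables. There is no upper bound on the truncation level $\ell_n$, which may be infinite. The posterior is $d\Pi(\rho|D^{(n)})\propto L_n(\rho)d\Pi(\rho)$.

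\section{Posterior contraction rates in global loss}
\label{Sec:Main}

We work with the Gaussian covariates of \cite{GKR}.

\begin{condition}\label{Cond:Cov}
Let $\tilde Z_1,\dots,\tilde Z_d$ be independent, jointly measurable, centred and stationary Gaussian fields on $\R^D$, with unit variances and covariance functions $K_1,\dots,K_d\in L^1(\R^D)$. Let $Z(x):=\Phi(\tilde Z_1(x),\dots,\tilde Z_d(x))$, where $\Phi$ applies the standard normal distribution function to each coordinate.
\end{condition}

In particular, each $Z(x)$ is uniformly distributed on $[0,1]^d$.

\begin{theorem}\label{Theo:Main}
Let $\beta>d/2$, let $\eta:\R\to(0,\infty)$ be smooth with $\eta'>0$, and let $\rho_0\in C^\beta([0,1]^d)$ take values in $\eta(\R)$. Suppose that $Z$ satisfies Condition \ref{Cond:Cov} and that $\Pi$ is given by \eqref{Eq:Prior}. Set $\epsilon_n:=n^{-\beta/(2\beta+d)}$. Then, for every sufficiently large $M$, as $n\to\infty$,
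$$
	E^{(n)}_{\rho_0}\Big[\Pi\big(\rho:\|\rho-\rho_0\|_2>M\epsilon_n\big|D^{(n)}\big)\Big]
	=O\Big(\frac1{n\epsilon_n^2}+n\epsilon_n^4\Big)\to0 .
$$
Since $\|\cdot\|_1\le\|\cdot\|_2$, the same holds for the $L^1$-distance.
\end{theorem}

\begin{remark}[Comparison with the original theorem]
Theorem 3.12 of \cite{GKR} is the $L^1$ conclusion under the following further assumptions. The link is a bijection onto $(0,\infty)$, both $\eta$ and $\eta'$ are Lipschitz, and $\eta'(t)\ge|t|^{-a_\eta}$ for some $a_\eta>0$ and all large negative $t$. The ground truth is positive and lies in $C^\beta\cap H^\beta$, with $\beta>1+d(1+a_\eta/2)$. The window contains a centred cube of volume proportional to $n$. Theorem \ref{Theo:Main} therefore contains that result, and it also covers the exponential and sigmoid links.
\end{remark}

\begin{remark}[Positivity of $\eta'$]
In \cite{GKR} the link is described as smooth and strictly increasing. This is used there in the sense $\eta'>0$, as the proof takes $\eta^{-1}\circ\rho_0\in C^\beta$ and divides by $\eta'$. The theorem is false under the weaker reading, as the following example shows.

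Take $d=1$, $\beta>2$ and $\delta:=2^{-\ell_n}\simeq n^{-1/(2\beta+1)}$. Let $\eta(t)=1+t^3$ for $|t|\le1/2$, and let $\rho_0(z)=1+(z-1/2)/8$. Suppose that, along a subsequence, functions $w_n$ in the support of $W$ satisfy $\|\rho_{w_n}-\rho_0\|_1=o(\delta^2)$. By a change of variables, along a further subsequence, $\delta^{-1/3}w_n(1/2+\delta u)\to u^{1/3}/2$ for almost every $u\in[0,1]$. These rescaled functions lie in a fixed finite-dimensional subspace of $C^1([0,1])$, spanned by translates of the scaling function. Such a space is closed under almost everywhere convergence and does not contain $u^{1/3}$, a contradiction. So the whole support of the prior is at $L^1$-distance $\gtrsim\delta^2$ from $\rho_0$, whereas $\epsilon_n\simeq\delta^\beta=o(\delta^2)$.
\end{remark}

\section{Summary and outlook}
\label{Sec:Summary}

The optimal rate for Gaussian wavelet priors follows from one test and second-moment control of the covariates. Condition \ref{Cond:Cov} is used only to establish \eqref{Eq:Var} below, so Theorem \ref{Theo:Main} holds for every field with uniform marginals that satisfies this variance bound. The assumption $\beta>d/2$ makes neighbourhoods of radius $\epsilon_n$ in our weighted norm small in the supremum norm, and it controls the Gram matrix. The method does not reach lower smoothness, and we have not considered adaptation to unknown $\beta$.

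\appendix

\section{Proof of Theorem \ref{Theo:Main}}
\label{Sec:Proof}

Put $m:=n\epsilon_n^2\to\infty$. Because $\beta>d/2$, we have $m\epsilon_n^2=m^2/n=n\epsilon_n^4\to0$. Throughout, $n$ is taken large, possibly depending on $M$. The function $w_0:=\eta^{-1}\circ\rho_0$ belongs to $C^\beta$. Fix $0<b\le B$ such that
\begin{equation}
\label{Eq:Link}
	b\le\eta(t)\le B\quad\text{and}\quad b\le\eta'(t)\le B\qquad\text{whenever }|t|\le\|w_0\|_\infty+1 .
\end{equation}

\paragraph{A weighted norm.}
Choose integers $J\le\ell_n$ with $2^J\simeq n^{1/(2\beta+d)}$, so that $2^{Jd}\simeq m$. Fix $\gamma\in(d,2\beta)$ and define
$$
	\|f\|_*^2:=\sum_{l,k}a_lf_{lk}^2,\qquad a_l:=2^{\gamma\max(l-J,0)} .
$$
Let $\Hbb$ be the Hilbert space of functions with $\|f\|_*<\infty$, and let $Q$ be the projection onto the levels $l>J$. Then
\begin{equation}
\label{Eq:Norms}
	\|f\|_2^2\le\|f\|_*^2\le\|f\|_2^2+\|Qf\|_*^2 .
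\end{equation}
The functions $e_i:=a_l^{-1/2}\psi_{lk}$, indexed by $i=(l,k)$, form an orthonormal basis of $\Hbb$. By \eqref{Eq:Wav} and $\gamma>d$, uniformly in $z$,
\begin{equation}
\label{Eq:Trace}
	\sum_ie_i(z)^2\lesssim\sum_l2^{ld}/a_l\lesssim m .
\end{equation}
By Cauchy--Schwarz, expansions in this basis converge uniformly and $\|f\|_\infty\lesssim\sqrt m\|f\|_*$. Since $m\epsilon_n^2\to0$, it follows that for each fixed $r>0$ and all large $n$,
\begin{equation}
\label{Eq:Sup}
	\|f\|_*\le r\epsilon_n\quad\Longrightarrow\quad\|f\|_\infty\le1 .
\end{equation}
As $\gamma<2\beta$, both $\|w_0\|_*$ and $E\|W\|_*^2$ are finite. We regard the prior and the posterior as laws of $w\in\Hbb$.

If $\|w-w_0\|_*\le M\epsilon_n$, then \eqref{Eq:Link}, \eqref{Eq:Norms} and \eqref{Eq:Sup} give $\|\rho_w-\rho_0\|_2\le BM\epsilon_n$. It therefore suffices to bound, for one large $M$, the expected posterior probability of
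$$
	A:=\{w\in\Hbb:\|w-w_0\|_*>M\epsilon_n\}.
$$

By Lemma \ref{Lem:Cov} below, outside an event of probability $O(n\epsilon_n^4)$ the covariates satisfy
\begin{equation}
\label{Eq:Gram}
	\big|\mu_n(f^2)-\|f\|_2^2\big|\le\tfrac14\|f\|_*^2\qquad\text{for all }f\in\Hbb .
\end{equation}
In particular, $\mu_n(f^2)\le2\|f\|_*^2$. Fix such a realisation of $Z$. Write $P_w$ and $E_w$ for the conditional law and expectation of the points under $\rho_w$, and $P_0$, $E_0$ when $w=w_0$. Let
$$
	R_w:=\frac{dP_w}{dP_0}=\exp\big\{N(\log(\rho_w/\rho_0))-n\mu_n(\rho_w-\rho_0)\big\},
	\qquad \bar R:=\int R_w\,d\Pi(w).
$$

\paragraph{The denominator.}
By Lemma \ref{Lem:Prior}, the ball $U:=\{w:\|w-w_0\|_*^2\le(C_1+1)\epsilon_n^2\}$ has prior mass at least $e^{-C_1m}/2$. For $w\in U$, formula \eqref{Eq:Laplace} followed by \eqref{Eq:Sup}, \eqref{Eq:Link} and \eqref{Eq:Gram} gives
$$
	\log E_0[R_w^{-1}]=n\mu_n\Big(\frac{(\rho_w-\rho_0)^2}{\rho_w}\Big)
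	\le\frac{B^2}{b}\,n\mu_n\big((w-w_0)^2\big)\lesssim m .
$$
Restricting the integral in $\bar R$ to $U$ and applying Jensen's inequality to $t\mapsto1/t$, we obtain, for a constant $C_2$,
\begin{equation}
\label{Eq:Denom}
	E_0[\bar R^{-1}]\le\Pi(U)^{-2}\int_UE_0[R_w^{-1}]\,d\Pi(w)\le e^{C_2m}.
\end{equation}

\paragraph{The numerator.}
Let $\Tcal$ be the acceptance region of the test in Lemma \ref{Lem:Test}, so that $P_0(\Tcal^c)\lesssim1/m$. Split $A$ according to whether $\|Q(w-w_0)\|_*$ exceeds $M\epsilon_n/2$. Lemma \ref{Lem:Prior} bounds the prior mass of the part where it does, and Lemma \ref{Lem:Test} bounds $P_w(\Tcal)$ on the rest. Thus, for $M$ large enough,
\begin{equation}
\label{Eq:Numer}
	\int_AP_w(\Tcal)\,d\Pi(w)\le e^{(C_1-c_1M^2/4)m}+e^{-c_2M^2m}\le e^{-(C_2+2)m}.
\end{equation}
A probability is at most its square root. Hence, by Bayes' formula, Cauchy--Schwarz and Fubini's theorem,
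\begin{align*}
	E_0\big[1_\Tcal\,\Pi(A|D^{(n)})\big]
	&\le E_0\Big[\Big(1_\Tcal\int_AR_w\,d\Pi(w)\Big)^{1/2}\bar R^{-1/2}\Big]\\
	&\le\Big(\int_AP_w(\Tcal)\,d\Pi(w)\Big)^{1/2}\big(E_0[\bar R^{-1}]\big)^{1/2}\le e^{-m},
\end{align*}
where the last step uses \eqref{Eq:Denom} and \eqref{Eq:Numer}. So $E_0[\Pi(A|D^{(n)})]\lesssim1/m$, uniformly over covariates satisfying \eqref{Eq:Gram}. Averaging over $Z$ proves the theorem.\qed

\subsection{A second-moment bound for the covariates}

\begin{lemma}\label{Lem:Cov}
Under Condition \ref{Cond:Cov}, inequality \eqref{Eq:Gram} holds with probability $1-O(n\epsilon_n^4)$.
\end{lemma}

\begin{proof}
We first recall the proof of Gebelein's inequality. Let $(H_\alpha,\ \alpha\in\N_0^d)$ be the Hermite orthonormal basis for the standard Gaussian measure on $\R^d$. A standard normal pair $(X,Y)$ with correlation $r$ satisfies $E[e^{sX-s^2/2}e^{tY-t^2/2}]=e^{rst}$. Comparing coefficients, and using the independence of the components of $\tilde Z$,
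$$
	E\big[H_\alpha(\tilde Z(x))H_{\alpha'}(\tilde Z(y))\big]=1_{\{\alpha=\alpha'\}}\prod_{p=1}^dK_p(x-y)^{\alpha_p}.
$$
For bounded measurable $f$, expand $f\circ\Phi=\sum_\alpha c_\alpha H_\alpha$, where $\sum_\alpha c_\alpha^2=\|f\|_2^2$. As $|K_p|\le1$,
$$
	\Cov\big(f(Z(x)),f(Z(y))\big)=\sum_{\alpha\ne0}c_\alpha^2\prod_pK_p(x-y)^{\alpha_p}\le\|f\|_2^2\sum_p|K_p(x-y)| .
$$
Integrating over $\Wcal_n\times\Wcal_n$ yields, with $\kappa:=\sum_p\|K_p\|_{L^1(\R^D)}$,
\begin{equation}
\label{Eq:Var}
	E\Big(\mu_n(f)-\int f\Big)^2\le\frac\kappa n\|f\|_2^2 .
\end{equation}

Now let $\Delta^2:=\sum_{i,j}\big(\mu_n(e_ie_j)-\int e_ie_j\big)^2$. By \eqref{Eq:Var} and \eqref{Eq:Trace},
$$
	E[\Delta^2]\le\frac\kappa n\int\Big(\sum_ie_i^2\Big)^2\lesssim\frac{m^2}n=n\epsilon_n^4 .
$$
Expanding $f\in\Hbb$ in the basis $(e_i)$ and using Cauchy--Schwarz gives $|\mu_n(f^2)-\|f\|_2^2|\le\Delta\|f\|_*^2$. Markov's inequality applied to the event $\{\Delta^2>1/16\}$ completes the proof.
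\end{proof}

\subsection{Prior mass bounds}

\begin{lemma}\label{Lem:Prior}
There are constants $C_1,c_1>0$ such that, for all $r>0$,
$$
	\Pi\big(\|w-w_0\|_*^2\le(C_1+1)\epsilon_n^2\big)\ge\tfrac12e^{-C_1m};
	\qquad
	\Pi\big(\|Q(w-w_0)\|_*>r\epsilon_n\big)\le e^{(C_1-c_1r^2)m}.
$$
\end{lemma}

\begin{proof}
Set $u_l:=na_l2^{-l(2\beta+d)}\simeq a_l2^{(J-l)(2\beta+d)}$. The coordinates of $\sqrt n(W-w_0)$ in the basis $(e_i)$ are independent variables $Y_i=s_ig_i-t_i$. For $i$ at level $l$, we have $s_i^2=u_l1_{\{l\le\ell_n\}}$ and, by \eqref{Eq:Wav}, $t_i^2\lesssim u_l$. Since $\gamma<2\beta$,
\begin{equation}
\label{Eq:High}
	\sup_{l>J}u_l\lesssim1;
	\qquad
	\sum_{l>J}2^{ld}u_l\simeq2^{Jd}\sum_{j\ge1}2^{-j(2\beta-\gamma)}\lesssim m .
\end{equation}
Completing the square gives, whenever $1+2\theta s_i^2>0$,
\begin{equation}
\label{Eq:Gauss}
	-\log E\big[e^{-\theta Y_i^2}\big]=\frac12\log(1+2\theta s_i^2)+\frac{\theta t_i^2}{1+2\theta s_i^2}.
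\end{equation}

Take $\theta=1$. The right-hand side is $\lesssim1+J-l$ for $l\le J$, and at most $s_i^2+t_i^2\lesssim u_l$ for $l>J$. Summing over $i$, with \eqref{Eq:High} and $\sum_{l\le J}2^{ld}(1+J-l)\lesssim m$, we find for $C_1$ large enough that
$$
	e^{-C_1m}\le E\big[e^{-n\|W-w_0\|_*^2}\big]
	\le\Pi\big(\|w-w_0\|_*^2\le(C_1+1)\epsilon_n^2\big)+e^{-(C_1+1)m}.
$$
This proves the first claim, as $m\ge1$.

By \eqref{Eq:High}, we can choose $c_1>0$ with $4c_1s_i^2\le1$ at all levels $l>J$. At these levels, \eqref{Eq:Gauss} with $\theta=-c_1$ gives $\log E[e^{c_1Y_i^2}]\le2c_1(s_i^2+t_i^2)\lesssim u_l$. Summing, and enlarging $C_1$ if necessary, $E[e^{c_1n\|Q(W-w_0)\|_*^2}]\le e^{C_1m}$. The second claim follows from Markov's inequality.
\end{proof}

\subsection{A single test for all alternatives}

Define $\Lambda(f):=n\mu_n(\rho_0f)$ and $\xi(f):=N(f)-\Lambda(f)$. By \eqref{Eq:Trace}, there is a constant $C_0$ with $\sum_i\Lambda(e_i^2)\le C_0^2nm/2$ for every realisation of $Z$. The test statistic and the acceptance region are
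$$
	T^2:=\sum_i\xi(e_i)^2,\qquad\Tcal:=\{T^2\le C_0^2nm\}=\{T\le C_0n\epsilon_n\}.
$$

\begin{lemma}\label{Lem:Test}
Suppose that \eqref{Eq:Gram} holds. Then $P_0(\Tcal^c)\lesssim1/m$. Moreover, there is a constant $c_2>0$ such that, for each $M\ge16C_0/b$ and all large $n$,
$$
	P_w(\Tcal)\le e^{-c_2M^2m}
	\qquad\text{whenever }\|w-w_0\|_*>M\epsilon_n\text{ and }\|Q(w-w_0)\|_*\le M\epsilon_n/2 .
$$
\end{lemma}

\begin{proof}
By \eqref{Eq:Laplace}, under $P_0$ the variables $\xi(f)$ are centred, and the joint cumulant of $\xi(f_1),\dots,\xi(f_q)$ is $\Lambda(f_1\cdots f_q)$ for $q\ge2$. Hence $E_0[T^2]=\sum_i\Lambda(e_i^2)\le C_0^2nm/2$, and
$$
	\Var_0(T^2)=\sum_{i,j}\big(2\Lambda(e_ie_j)^2+\Lambda(e_i^2e_j^2)\big).
$$
By duality, Cauchy--Schwarz and \eqref{Eq:Gram},
$$
	\sum_j\Lambda(e_ie_j)^2=\sup_{\|f\|_*\le1}\Lambda(e_if)^2
	\le\Lambda(e_i^2)\sup_{\|f\|_*\le1}\Lambda(f^2)\le2Bn\,\Lambda(e_i^2).
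$$
Together with \eqref{Eq:Trace}, this gives $\Var_0(T^2)\lesssim n^2m+nm^2\lesssim n^2m$. Chebyshev's inequality proves the first claim.

For the second, shrink the alternative towards $w_0$ by setting
$$
	h:=M\epsilon_n\frac{w-w_0}{\|w-w_0\|_*}.
$$
Then $\|h\|_*=M\epsilon_n$ and $\|Qh\|_*\le M\epsilon_n/2$. By \eqref{Eq:Sup} we have $\|h\|_\infty\le1$, and by \eqref{Eq:Gram} and \eqref{Eq:Norms},
\begin{equation}
\label{Eq:Signal}
	\mu_n(h^2)\ge\tfrac34\|h\|_*^2-\|Qh\|_*^2\ge\tfrac12M^2\epsilon_n^2 .
\end{equation}
At every point of $[0,1]^d$, the value $w_0+h$ lies between $w_0$ and $w$. As $\eta$ is increasing, $\rho_w-\rho_0$ has the same sign as $h$, and by \eqref{Eq:Link},
$$
	|\rho_w-\rho_0|\ge|\eta(w_0+h)-\eta(w_0)|\ge b|h| .
$$
Take $\tau:=b/(4B)\le1$. For $|u|\le1$, we have $|e^{-u}-1|\ge|u|/2$ and $e^{-u}-1+u\le u^2$. Since $e^{-\tau h}-1$ and $h$ have opposite signs, it follows that, pointwise,
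\begin{align*}
	(e^{-\tau h}-1)\rho_w+\tau h\rho_0
	&=(e^{-\tau h}-1)(\rho_w-\rho_0)+(e^{-\tau h}-1+\tau h)\rho_0\\
	&\le-\frac{\tau b}2h^2+\tau^2Bh^2=-\frac{\tau b}4h^2 .
\end{align*}
By \eqref{Eq:Laplace}, $\log E_w[e^{-\tau\xi(h)}]$ equals $n$ times the $\mu_n$-average of the left-hand side. In view of \eqref{Eq:Signal}, it is at most $-\tau bM^2m/8$. On $\Tcal$, Cauchy--Schwarz gives $\xi(h)\le T\|h\|_*\le C_0Mm$. Therefore, for $M\ge16C_0/b$,
$$
	P_w(\Tcal)\le e^{\tau C_0Mm}E_w\big[e^{-\tau\xi(h)}\big]\le e^{-\tau bM^2m/16},
$$
which is the second claim with $c_2:=\tau b/16$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSvZ15}
E.~Belitser, P.~Serra and H.~van Zanten. Rate-optimal Bayesian intensity smoothing for inhomogeneous Poisson processes. \emph{J. Statist. Plann. Inference} 166 (2015), 24--35.

\bibitem{BvdG11}
P.~B\"uhlmann and S.~van de Geer. \emph{Statistics for High-Dimensional Data}. Springer, 2011.

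\bibitem{CDV07}
A.~Caponnetto and E.~De Vito. Optimal rates for the regularized least-squares algorithm. \emph{Found. Comput. Math.} 7 (2007), 331--368.

\bibitem{DFG26}
E.~Dolera, S.~Favaro and M.~Giordano. Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130 (2026).

\bibitem{DG25}
P.~Dolmeta and M.~Giordano. Gaussian process methods for covariate-based intensity estimation. arXiv:2505.20157 (2025).

\bibitem{DG26}
P.~Dolmeta and M.~Giordano. Increasing domain asymptotics for covariate-based nonparametric Bayesian intensity estimation with Gaussian and Besov-Laplace priors. arXiv:2605.10225 (2026).

\bibitem{DRRS17}
S.~Donnet, V.~Rivoirard, J.~Rousseau and C.~Scricciolo. Posterior concentration rates for counting processes with Aalen multiplicative intensities. \emph{Bayesian Anal.} 12 (2017), 53--87.

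\bibitem{DuG20}
M.~Duerinckx and A.~Gloria. Multiscale functional inequalities in probability: constructive approach. \emph{Ann. H. Lebesgue} 3 (2020), 825--872; and: concentration properties. \emph{ALEA} 17 (2020), 133--157.

\bibitem{G41}
H.~Gebelein. Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Z. Angew. Math. Mech.} 21 (1941), 364--379.

\bibitem{GGvdV00}
S.~Ghosal, J.~K.~Ghosh and A.~W.~van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.} 28 (2000), 500--531.

\bibitem{GN11}
E.~Gin\'e and R.~Nickl. Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. \emph{Ann. Statist.} 39 (2011), 2883--2911.

\bibitem{GN16}
E.~Gin\'e and R.~Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.

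\bibitem{GKR}
M.~Giordano, A.~Kirichenko and J.~Rousseau. Nonparametric Bayesian intensity estimation for covariate-driven inhomogeneous point processes. arXiv:2312.14073 (2023). Numbering refers to the revised arXiv version.

\bibitem{G08}
Y.~Guan. On consistent nonparametric intensity estimation for inhomogeneous spatial point processes. \emph{J. Amer. Statist. Assoc.} 103 (2008), 1238--1247.

\bibitem{K98}
Yu.~A.~Kutoyants. \emph{Statistical Inference for Spatial Poisson Processes}. Springer, 1998.

\bibitem{N97}
W.~K.~Newey. Convergence rates and asymptotic normality for series estimators. \emph{J. Econometrics} 79 (1997), 147--168.

\bibitem{R25}
P.~Rosa. $L^2$-posterior contraction rates for Gaussian process and random series priors in Bayesian nonparametric regression models. arXiv:2512.20503 (2025).

\bibitem{vdVvZ08}
A.~W.~van der Vaart and J.~H.~van Zanten. Rates of contraction of posterior distributions based on Gaussian process priors. \emph{Ann. Statist.} 36 (2008), 1435--1463.

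\end{thebibliography}

\end{document}
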